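\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}{\mathsf{v}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
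\DeclareMathOperator{\ev}{ev}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{A short proof of the Okounkov--Smirnov formula\\
for the quantum difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov and Smirnov expressed the quantum difference operators of a
Nakajima variety, up to a scalar, as products of dynamical operators
attached to walls. We give a shorter proof. The capping operator is the
only solution of the qKZ equation with prescribed limits at both ends of
the spectral line, and a wall operator turns such a solution into the one
for the neighboring slope. The argument covers every generic stability
condition, line bundle and path. For the standard stability condition it
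shows that the scalar is $1$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The formula}

\subsubsection{}
Let $X$ be a Nakajima quiver variety. The K-theoretic count of quasimaps
$\mathbb{P}^1\dashrightarrow X$ with one relative and one nonsingular
point is an operator $\bJ(z)$ on the equivariant K-theory of $X$, the
\emph{capping operator}. It is a series in the K\"ahler variables $z$,
and it depends on the weight $q$ of the torus rotating $\mathbb{P}^1$.
For each line bundle $\cL$ it satisfies the quantum difference equation
\cite[Theorem 8.1.16]{Ok}
\begin{equation}\label{qde}
\bJ(zq^{\cL})\,\cL=\bM_\cL(z)\,\bJ(z)\,.
\end{equation}
For our purposes \eqref{qde} may be taken as the definition of $\bM_\cL$.

\subsubsection{}
Stable envelopes depend on a slope and jump when it crosses certain
walls. Okounkov and Smirnov attach an operator $\bB_m(z)$ to a crossing at
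the point $m$. Their main theorem \cite[Theorem 9]{OS} states that
\begin{equation}\label{intro}
\bM_\cL=c\,\cL\,\bB_{m_n}\cdots\bB_{m_1}\,,
\end{equation}
where $c$ is a scalar and $m_1,\dots,m_n$ are the crossings of a path from
a small anti-ample slope $s$ to $s-\cL$.

We prove \eqref{intro} as Theorem~\ref{main} below. We also find that
$c=1$ when all coordinates of the stability parameter are positive. This
includes the varieties $T^*Gr(k,n)$ with $k>n/2$, for which a nontrivial
scalar was anticipated in \cite[Section 6.3]{OS}. Section~\ref{example}
checks the first such case against a direct count.

\subsection{The argument}

\subsubsection{}
Add a summand of dimension $\bw'$ to the framing of $X$, and let $u$ be
the weight of the old framing relative to the new summand. Then $X$ is a
fixed component of a larger quiver variety. In a suitable basis, the
corresponding diagonal block of the larger capping operator tends to
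$\bJ(z\hbar^{-\bw'/2})$ as $u\to0$ and to $\bJ(z\hbar^{\bw'/2})$ as
$u\to\infty$.

Suppose that two solutions of the quantum Knizhnik--Zamolodchikov (qKZ)
equation behave in this way. The equation forces the same block of their
ratio to be constant in $u$. So their ratio $\Gamma$ on $X$ satisfies
$$
\Gamma(z\hbar^{-\bw'/2})=\Gamma(z\hbar^{\bw'/2})
$$
for every $\bw'$, and therefore $\Gamma=1$.

There is a qKZ equation for each slope, and $\bB_m$ carries a solution of
this kind across a wall. At the slope $s-\cL$ we thus have two solutions,
$\bB_{m_n}\cdots\bB_{m_1}\bJ$ and $\cL^{-1}\bJ(zq^\cL)\cL$. Their equality
is \eqref{intro}. For a general stability parameter all of this holds up
to scalars.

\subsubsection{}
Beyond localization and the basic geometry of quiver varieties and
quasimaps, we quote two things. One is the theory of stable envelopes, as
stated in Section~\ref{s_stab}. The other is Okounkov's theorem that $\bJ$
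solves qKZ, stated in Section~\ref{s_qkz}. Both are also inputs in
\cite{OS}. The proof uses no result of \cite{OS}.

\subsection{Earlier work}

\subsubsection{}
The proof in \cite{OS} shows that both sides of \eqref{intro} commute with
qKZ and then studies their ratio. It uses the infinite factorization of
the $R$-matrix, the embeddings of the wall algebras into a quantum loop
algebra, and the comparison of coproducts of different slopes, including
the infinite one. Its last step needs the integrality of $\bM_\cL$, an
estimate of exponents along the whole path, and the generation of K-theory
by tautological classes. None of these appears here. They are replaced by
two observations: the two limits together give uniqueness
(Proposition~\ref{unique}), and solutions can be moved one wall at a time
(Proposition~\ref{cross}).

\subsubsection{}
Other parts of the argument are adaptations. The operators $\bB_m$, the
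idea of constraining $\bM_\cL$ by qKZ with an enlarged framing, and the
intertwining of qKZ equations across a wall are due to Okounkov and
Smirnov, who build on \cite{EV2,MO}. Lemmas~\ref{wallR} and~\ref{cocycle}
and Proposition~\ref{coprod} reprove statements of \cite{OS}.

The product \eqref{Y} comes from \cite{ABRR}, and the derivation of the
cocycle identity from uniqueness follows \cite{ESS}.
Proposition~\ref{coprod} is a dynamical form of Drinfeld's formula for
twisting an antipode \cite{Dr}, see also \cite{EV1}. We obtain it by
applying the cocycle identity to one vector. The localization argument in
Proposition~\ref{cap} works out the analysis of breaking nodes outlined in
\cite[Section 5.4]{OS}.

Limits of capping operators in the framing variables were studied further
by Smirnov \cite{Sm} and Zhu \cite{Zhu1}. Zhu \cite{Zhu2} has extended the
algebraic part of \cite{OS}, by the same method, to shuffle algebras. The
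recent preprint \cite{WC} appears from its title to be related. Its text
was not available to us, and we make no comparison with it.

\section{Stable envelopes and wall $R$-matrices}

\subsection{Notation}

\subsubsection{}
Fix a quiver with vertex set $I$ and Cartan matrix $C$. A framing is an
$I$-graded vector space $W$, of dimension $\bw$. Let $\cM(\bv,W)$ be the
Nakajima variety, with tautological bundles $\cV_i$. A torus $\bT$ acts on
the arrows and on $W$, and scales the symplectic form with weight $\hbar$.
The weights of $W$ are independent unless we say otherwise. We adjoin
$\hbar^{1/2}$ and write $\F$ for the fraction field of
$K_\bT(\mathrm{pt})$. The tangent bundle is
$T^{1/2}+\hbar^{-1}(T^{1/2})^\vee$, where
$$
T^{1/2}=\sum_{i\to j}\Hom(\cV_i,\cV_j)+\sum_i\Hom(W_i,\cV_i)
-\sum_i\End(\cV_i)\,.
$$
We put
$$
V_W=\bigoplus_\bv V_W[\bv]\,,\qquad
V_W[\bv]=K_\bT(\cM(\bv,W))\otimes\F\,,\qquad
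\kappa=\tfrac12(C\bv-\bw)\,.
$$
On a tensor product, $\bv_k,\bw_k,\kappa_k$ refer to the $k$-th factor and
act as diagonal operators. So does the symmetric bilinear expression
\begin{equation}\label{Omega}
\Omega=\Omega_{12}=\tfrac12(\bw_1,\bv_2)-(\bv_1,\kappa_2)
=\tfrac12(\bw_2,\bv_1)-(\bv_2,\kappa_1)\,.
\end{equation}

\subsubsection{}
As in \cite{OS}, line bundles $\bigotimes_i(\det\cV_i)^{\cL_i}$ are
recorded by vectors $\cL\in\Z^I$, and slopes by points of $\R^I$. Signs
are chosen so that the stability parameter $\theta\in\R^I$ is ample. We
call $\theta$ \emph{standard} if all $\theta_i>0$.

We assume $(\theta,\beta)\neq0$ for all nonzero $\beta\in\Z^I$. This is no
loss for a generic stability condition: each coefficient in
\eqref{intro} involves finitely many quiver varieties, and they do not
change under a small perturbation of $\theta$. We order $\Z^I$ totally by
declaring
$$
\beta>0\iff(\theta,\beta)>0\,.
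$$
A \emph{series} is a sum $\sum_d a_dz^d$ with finitely many terms below
any bound on $(\theta,d)$. Terms with $d>0$ are denoted by $O(z)$. Limits
of series are taken coefficientwise. A \emph{scalar} is a series $1+O(z)$
with coefficients in $\F(q)$.

\subsubsection{}
A \emph{splitting} is a decomposition $W=W_1\oplus W_2$, together with an
extra torus $\bA=\C^\times$ that scales $W_1$ with weight $u$. For
$X=\cM(\bv,W)$ we have
$$
X^\bA=\bigsqcup_{\bv_1+\bv_2=\bv}\cM(\bv_1,W_1)\times\cM(\bv_2,W_2)\,.
$$
On $X^\bA$ the bundle $\cL$ has weight $u^{(\cL,\bv_1)}$. The normal
bundle is $N_++N_-$, where $N_\pm$ has weight $u^{\pm1}$ and rank
$2\Omega$, and $N_-=\hbar^{-1}N_+^\vee$.

Write $V_k=V_{W_k}$. By restriction to $X^\bA$ and the K\"unneth formula,
an operator on $V_W[\bv]$ becomes a block matrix on $V_1\otimes V_2$ whose
entries are rational in $u$. A block has \emph{shift} $\beta$ if it
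changes $\bv_1$ by $\beta$. An operator is \emph{raising} if all its
blocks have $\beta\ge0$, and \emph{lowering} if all have $\beta\le0$. In
either case it is \emph{unipotent} if its diagonal blocks are $1$. For
$s\in\R^I$ we set
$$
[G]_s=u^{-(s,\bv_1)}\,G\,u^{(s,\bv_1)}\,.
$$
This multiplies a block of shift $\beta$ by $u^{-(s,\beta)}$.

\subsubsection{}
For a given $\bv$, the \emph{walls} are the hyperplanes $(s,\beta)=n$ with
$n\in\Z$ and $0\ne\beta\in\Z^I$, where each coordinate of $\beta$ is
bounded in absolute value by that of $\bv$. They cut $\R^I$ into open
\emph{alcoves}. Some of these walls are superfluous, see
Corollary~\ref{cor}. For $m\in\R^I$ we write
$m^\pm=m\pm\varepsilon\theta$, with $\varepsilon>0$ small in terms of the
dimension vectors at hand.

\begin{Lemma}\label{limits}
Suppose that $[G]_s$ is bounded as $u\to0$ for all $s$ in an alcove. Then
it tends to a block diagonal operator $G^0$ that does not depend on $s$.
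If the alcove contains $m^-$ (respectively $m^+$), then $[G]_m$ tends to a
raising (respectively lowering) operator with diagonal part $G^0$.
\end{Lemma}

\begin{proof}
A nonzero block of shift $\beta$ vanishes at $u=0$ to some order $n$, and
$n\ge(s,\beta)$ throughout the alcove. For $\beta\neq0$ this is strict,
because the alcove is open. By continuity $n\ge(m,\beta)$, and this is
strict if $(s-m,\beta)>0$ for some $s$ in the alcove.
\end{proof}

\subsection{Stable envelopes}\label{s_stab}

\subsubsection{}
Let $\Lh(N)=\prod(x^{1/2}-x^{-1/2})$, the product over the Chern roots of
$N$. For $s$ in an alcove there are unique correspondences
$$
\Stab_{\pm,s}:K_{\bT\times\bA}(X^\bA)\to K_{\bT\times\bA}(X)
$$
with the following two properties, see \cite[Section 9.1]{Ok} and
\cite{AO}.
\begin{itemize}
\item $\Stab_{\pm,s}$ is supported on the full attracting set for
$u^{\pm1}\to0$. Near the diagonal it is the structure sheaf of the
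attracting manifold, times a sign and a line bundle. As a matrix,
$$
\Stab_{\pm,s}=\sD_\pm\sU_{\pm,s}\,,\qquad
\sD_\pm=(-1)^{\rk T^{1/2}_{\gtrless0}}\,
\big(\det T^{1/2}_{\ne0}\big)^{-1/2}\,\Lh(N_\mp)\,,
$$
where $\sU_{+,s}$ is unipotent lowering and $\sU_{-,s}$ is unipotent
raising. The subscripts on $T^{1/2}$ refer to $\bA$-weights.
\item $[\sU_{\pm,s}]_s$ is bounded as $u\to0$ and as $u\to\infty$.
\end{itemize}
By uniqueness, $\Stab_{\pm,s}$ depends only on the alcove of $s$, and
\begin{equation}\label{Ltwist}
\Stab_{\pm,s-\cL}=\cL^{-1}\Stab_{\pm,s}\,\cL\,.
\end{equation}
For the same reason, exchanging $W_1$ and $W_2$ amounts to exchanging the
signs $\pm$ and inverting $u$. We call this the \emph{flip}.

The diagonal operator $R_\infty=\sD_-^{-1}\sD_+$ is the product of
$\Lh(x)/\Lh(\hbar x)$ over the Chern roots $x$ of $N_-$. Together with
Lemma~\ref{limits} this gives
\begin{equation}\label{basic}
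R_\infty\to\hbar^{-\Omega}\,,\qquad[\sU_{\pm,s}]_s\to1\,,
\qquad u\to0\,.
\end{equation}

\subsubsection{}
The $R$-matrix of slope $s$ is $\cR^s=\Stab_{-,s}^{-1}\Stab_{+,s}$. For a
framing with three summands, the triangle lemma \cite[Section 9.2]{Ok}
says that
$\Stab_{+,s}(\Stab_{+,s}\otimes1)=\Stab_{+,s}(1\otimes\Stab_{+,s})$.
Identify $V_{W_j\oplus W_k}$ with $V_j\otimes V_k$ by $\Stab_{+,s}$.
Applying the triangle lemma to the six orderings of the summands gives the
usual relations
\begin{equation}\label{hexR}
\cR^s_{12,3}=\cR^s_{13}\cR^s_{23}\,,\quad
\cR^s_{1,23}=\cR^s_{13}\cR^s_{12}\,,\quad
\cR^s_{12}\cR^s_{13}\cR^s_{23}=\cR^s_{23}\cR^s_{13}\cR^s_{12}\,.
\end{equation}

\subsection{Wall $R$-matrices}

Fix $m\in\R^I$ and define
$$
R^\pm=\Stab_{\pm,m^+}^{-1}\Stab_{\pm,m^-}\,,\qquad
\sR=\sR_{12}=\hbar^\Omega R^-\,.
$$
Thus $R^-$ is unipotent raising and $R^+$ is unipotent lowering. By the
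flip, $\sR_{21}=\hbar^\Omega R^+$.

\begin{Lemma}\label{wallR}
\begin{enumerate}
\item[\rm(a)] $R^\pm$ acts in nonlocalized K-theory, and $[R^\pm]_m$ does
not depend on $u$. In particular, all shifts $\beta$ in $R^\pm$ satisfy
$(m,\beta)\in\Z$.
\item[\rm(b)] $[\cR^{m^-}]_m\to[\sR]_m^{-1}$ as $u\to0$.
\item[\rm(c)] If tensor products are identified by $\Stab_{+,m^-}$, then
\begin{equation}\label{hex}
\sR_{12,3}=\sR_{23}\sR_{13}\,,\quad
\sR_{1,23}=\sR_{12}\sR_{13}\,,\quad
\sR_{12}\sR_{13}\sR_{23}=\sR_{23}\sR_{13}\sR_{12}\,.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $Z\subset X$ be the closed set of points that have a limit as
$u\to0$. It is filtered by closed subsets whose successive differences are
affine bundles over the fixed components. The map $\Stab_{+,s}$ lifts to
the K-theory of $Z$ and respects the filtration. On each stratum it is the
Thom isomorphism times a unit. By the excision sequence the lift is
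surjective. So the image of $\Stab_{+,s}$ does not depend on $s$, and
$R^+$ preserves nonlocalized K-theory. Its entries are therefore Laurent
polynomials in $u$.

By continuity in $s$, the matrices $[\sU_{+,m^\pm}]_m$ are bounded at $0$
and $\infty$. Hence so is $[R^+]_m$, which must be constant. The flip
gives the claim for $R^-$.

(b) We have $\cR^{m^-}=(R^-)^{-1}\,\sU_{-,m^+}^{-1}\,R_\infty\,\sU_{+,m^-}$.
By Lemma~\ref{limits}, the limits of $[\sU_{+,m^-}]_m$ and
$[\sU_{-,m^+}]_m$ are both raising and lowering, so they equal $1$. Now
use \eqref{basic}.

(c) Take $s=m^-$ in \eqref{hexR}. In its three relations, scale
$(W_1,W_2,W_3)$ by $(u,u,1)$, $(u,1,1)$ and $(u^2,u,1)$ respectively.
Conjugate by the corresponding powers of $u$, apply (b), and invert.
\end{proof}

By (a), the operator $\sR$ and the relations \eqref{hex} survive any
specialization of the framing weights. In particular $\sR$ acts on
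$V_W\otimes V_W$.

\section{Wall operators}

Call $m\in\R^I$ \emph{simple} if
$\{\beta\in\Z^I:(m,\beta)\in\Z\}=\Z\alpha$ for some $\alpha>0$. A generic
point of a wall is simple. In this section $m$ is a fixed simple point, so
that $\sR$ has shifts $k\alpha$ with $k\geq0$.

\subsection{The fusion operator}

\subsubsection{}
Let $V^*$ be the graded dual of $V$, with $\bv$ and $\bw$ replaced by
their negatives. Set
\begin{equation}\label{duals}
\sR_{U,V^*}=(\sR_{U,V}^{-1})^{t_2}\,,\qquad
\sR_{U^*,V^*}=(\sR_{U,V})^{t_1t_2}\,,
\end{equation}
where $t_k$ transposes the $k$-th factor. These operators are again
raising with diagonal part $\hbar^\Omega$. We use only tensor products in
which the duals stand on the right, and we extend $\sR$ to them by the
first two rules in \eqref{hex}. This agrees with \eqref{duals} under
$(V_1\otimes V_2)^*=V_2^*\otimes V_1^*$. Operators are treated as block
matrices. Since all shifts are nonnegative multiples of $\alpha$, each
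block of a product is a finite sum.

The Yang--Baxter equation still holds. Indeed, with one or two dual
factors, undoing the transpositions turns it into
$$
\sR_{12}\sR_{23}^{-1}\sR_{13}^{-1}=\sR_{13}^{-1}\sR_{23}^{-1}\sR_{12}
\quad\text{or}\quad
\sR_{23}\sR_{12}^{-1}\sR_{13}^{-1}=\sR_{13}^{-1}\sR_{12}^{-1}\sR_{23}\,,
$$
and both are rearrangements of the equation in \eqref{hex}. It extends to
composite factors by repeated application.

\subsubsection{}
On a product of two factors, possibly composite, put
$K=\sR\,z^{-\bv_1}$. Its diagonal part is $K^0=\hbar^\Omega z^{-\bv_1}$.
Define
\begin{equation}\label{Y}
Y(z)=\cdots\rho_2\,\rho_1\,\rho_0\,,\qquad
\rho_j=(K^0)^{-j-1}\,K\,(K^0)^{j}\,.
\end{equation}
The part of $\rho_j$ of shift $k\alpha$ is proportional to
$z^{(j+1)k\alpha}$, and it is $1$ for $k=0$. So $Y$ is a power series in
$z^\alpha$, and each of its coefficients involves finitely many shifts. It
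is unipotent raising and satisfies the ABRR equation
\begin{equation}\label{abrr}
Y\,K=K^0\,Y\,.
\end{equation}
These properties determine $Y$, because an operator commuting with $K^0$
preserves $\bv_1$. In the notation of \cite{OS}, $Y=(J^-_w)^{-1}$.

\begin{Lemma}\label{cocycle}
$Y_{12}(z\hbar^{\kappa_3})\,Y_{12,3}(z)
=Y_{23}(z\hbar^{-\kappa_1})\,Y_{1,23}(z)$.
\end{Lemma}

\begin{proof}
The operators
$$
K_{1,23}=\sR_{12}\sR_{13}\,z^{-\bv_1}\,,\qquad
K_{12,3}=\sR_{23}\sR_{13}\,z^{-\bv_1-\bv_2}
$$
commute, by the Yang--Baxter equation and conservation of weight. We claim
that each side of the lemma conjugates both of them to their diagonal
parts. The ratio of the two sides then preserves $\bv_1$ and
$\bv_1+\bv_2$. It is unipotent, so it equals $1$.

Conjugation by $Y_{12,3}$ takes $K_{12,3}$ to $K^0_{12,3}$. It therefore
takes $K_{1,23}$ to an operator that preserves $\bv_1+\bv_2$. By
triangularity, this operator is the part of $K_{1,23}$ that preserves
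$\bv_1+\bv_2$, namely
$$
\sR_{12}\,\hbar^{\Omega_{13}}z^{-\bv_1}
=\hbar^{(\bw_1,\bv_3)/2}\;\sR_{12}\,(z\hbar^{\kappa_3})^{-\bv_1}\,.
$$
Now $Y_{12}(z\hbar^{\kappa_3})$ conjugates it to its diagonal part and
commutes with $K^0_{12,3}$. This proves the claim for the left side.

In the same way, $Y_{1,23}$ takes $K_{12,3}$ to
$\sR_{23}\hbar^{\Omega_{13}}z^{-\bv_1-\bv_2}$. By \eqref{Omega} this is
$\sR_{23}(z\hbar^{-\kappa_1})^{-\bv_2}$ times a function of $\bv_1$ and
$\bv_2+\bv_3$, and the claim for the right side follows.
\end{proof}

\subsection{The operators $\bB_m$}

\subsubsection{}\label{s_B}
Let $V$ be some $V_W$ or a product $V_1\otimes V_2$. View
$\prod_\bv\End V[\bv]$ as the completed weight zero part of
$V\otimes V^*$, and let $\iota$ be the identity operator. Each coefficient
of $Y$ can be applied to $\iota$, so we may define
\begin{equation}\label{Bdef}
Q(z)=Y_{V,V^*}(z)\,\iota\,,\qquad B(z)=Q(z\hbar^{\kappa})\,,\qquad
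\bB_m(z)=B(zq^{-m})\,.
\end{equation}
These are series $1+O(z)$ in $z^\alpha$, acting on each $V[\bv]$.

This is the wall operator of \cite{OS}. An element $b$ of the wall algebra
acts on $V^*$ by the transpose of its antipode $S(b)$, and \eqref{duals}
expresses the identity $(1\otimes S)\sR=\sR^{-1}$. Since
$(a\otimes b)\iota=a\,S(b)$, we have
$Q=\mathbf{m}(1\otimes S)\big((J^-_w)^{-1}\big)$, where $\mathbf{m}$ is
multiplication. The two substitutions in \eqref{Bdef} are the shifts by
$\kappa$ and $-\tau_w$ made there.

If $\theta$ is standard, then $\alpha$ has a positive coordinate. Only the
finitely many $k$ with $V[\bv-k\alpha]\ne0$ contribute to $\bB_m$ on
$V[\bv]$. In particular, $\bB_m=1$ on the line $V_W[0]$. For other
$\theta$ it acts on this line by a scalar.

\subsubsection{}
Let $B_{12}$ be the operator $B$ for $V=V_1\otimes V_2$. Let $\tY$ be the
transpose of $Y_{V_2^*,V_1^*}$. It is a unipotent lowering operator on
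$V_1\otimes V_2$. Transposing \eqref{abrr} and multiplying by
$z^{-\bv_1-\bv_2}$ gives
\begin{equation}\label{abrr2}
z^{-\bv_1}\sR_{21}\,\tY=\tY K^0\,.
\end{equation}

\begin{Proposition}\label{coprod}
We have
\begin{gather}
B_{12}(z)=Y(z)^{-1}\,
\big(B(z\hbar^{\kappa_2})\otimes B(z\hbar^{-\kappa_1})\big)\,
\tY(z)^{-1}\,,\label{gauss}\\
\sR_{12}\,z^{-\bv_1}\,B_{12}(z)=B_{12}(z)\,z^{-\bv_1}\,\sR_{21}\,.
\label{inter}
\end{gather}
\end{Proposition}

\begin{proof}
Number the factors of $V_1\otimes V_2\otimes V_2^*\otimes V_1^*$ from $1$
to $4$. Lemma~\ref{cocycle} for the triples $(12,3,4)$ and $(1,2,3)$ gives
\begin{multline}\label{four}
Y_{12}(z\hbar^{\kappa_3+\kappa_4})\,
Y_{34}(z\hbar^{-\kappa_1-\kappa_2})\,Y_{12,34}(z)\\
=Y_{23}(z\hbar^{\kappa_4-\kappa_1})\,
Y_{1,23}(z\hbar^{\kappa_4})\,Y_{123,4}(z)\,.
\end{multline}
By \eqref{duals}, the identities $\sR\sR^{-1}=\sR^{-1}\sR=1$ read
$\sR_{1,23}\,\iota_{23}=\iota_{23}$ and
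$\sR_{23,4}\,\iota_{23}=\iota_{23}$. Since $\iota_{23}$ has
$\bv=\bw=0$, the product \eqref{Y} shows that
$$
Y_{1,23}\,\iota_{23}=\iota_{23}\,,\qquad
Y_{123,4}\,\iota_{23}=\iota_{23}\,Y_{14}\,.
$$
Apply \eqref{four} to $\iota_{23}\iota_{14}$, which is the identity of
$V_1\otimes V_2$. With $\kappa=\kappa_1+\kappa_2$, the result is
$$
Y(z\hbar^{-\kappa})\,Q_{12}(z)\,\tY(z\hbar^{-\kappa})
=Q(z)\otimes Q(z\hbar^{-2\kappa_1})\,.
$$
Replacing $z$ by $z\hbar^\kappa$ gives \eqref{gauss}. The middle factor in
\eqref{gauss} commutes with $K^0$, so \eqref{abrr} and \eqref{abrr2} give
\eqref{inter}.
\end{proof}

\section{The capping operator}

From now on $\bv$ is fixed and the framing varies.

\subsection{Quasimaps and qKZ}\label{s_qkz}

\subsubsection{}
We recall the definitions of \cite[Sections 6 and 8]{Ok}. Consider stable
quasimaps to $X=\cM(\bv,W)$ that are relative at $p_1$ and nonsingular at
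$p_2$. The domain is a chain $\Sigma=\Sigma_0\cup\dots\cup\Sigma_n$ of
rational curves, with $p_2\in\Sigma_0$ and $p_1\in\Sigma_n$. The component
$\Sigma_0$ is parametrized, and $\C^\times_q$ acts on it with tangent
weight $q^{-1}$ at $p_2$. Every other component has degree $d_j>0$.

The bundles $\cV_i$ on $\Sigma$ define classes $\cT^{1/2}$ and $\cT$ by
the formulas for $T^{1/2}$ and $TX$. The virtual tangent space is
$H^\bullet(\Sigma,\cT)$, plus the deformations of the chain, minus its
automorphisms. One sets
\begin{gather*}
\widehat\cO_{\rm vir}=\cO_{\rm vir}\otimes
\left(\det H^\bullet(\cT)^{-1}\,
\frac{\det\cT^{1/2}|_{p_2}}{\det\cT^{1/2}|_{p_1}}\right)^{1/2},\\
\bJ_W(z)\,\gamma=(\det TX)^{1/2}\sum_d(-1)^{(2\kappa,d)}z^d\,
\ev_{p_1*}\big(\widehat\cO_{\rm vir}\otimes\ev_{p_2}^*\gamma\big)\,.
\end{gather*}
The push-forward from the moduli space of degree $d$ is defined by
$\C^\times_q$-localization. The sign is the modification of $z$ adopted in
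\cite{OS}. The prefactor is a power of $\hbar^{1/2}$. It makes
$\bJ_W=1+O(z)$ and does not affect \eqref{qde}.

\subsubsection{}
Let $\nabla$ be the alcove containing $0^-=-\varepsilon\theta$. We quote
the following from \cite[Theorem 8.2.20 and Section 10.2]{Ok}. For every
splitting and for $s\in\nabla$,
\begin{equation}\label{shift}
\bJ_W(qu)\,\mathsf{E}=\mathsf{S}\,\bJ_W(u)\,,\qquad
\mathsf{S}=\Stab_{+,s}(qu)\;z^{\bv_1}\,\Stab_{-,s}(u)^{-1}\,.
\end{equation}
Here $\mathsf{E}$ is block diagonal, and each of its blocks is a monomial
in $z$ times an operator independent of $z$. The second formula says that
in the stable basis the shift operator $\mathsf{S}$ is the qKZ operator
$z^{\bv_1}\cR^s$.

\subsection{Normalized solutions}

\subsubsection{}
Let $\Psi$ be a collection of series $\Psi_W=1+O(z)$, one for each
framing, with coefficients in $\End(V_W[\bv])\otimes\F(q)$. Given a slope
$s$ and a splitting of $W$, put
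$$
\Psi^\pm=\Stab_{\pm,s}^{-1}\,\Psi_W\,\sD_\pm\,,\qquad
\Phi=\sD_+^{-1}\,\Psi_W\,\sD_+\,,
$$
so that
\begin{equation}\label{PsiPhi}
\Psi^+=\sU_{+,s}^{-1}\,\Phi\,,\qquad
\Psi^-=\sU_{-,s}^{-1}\,R_\infty\,\Phi\,R_\infty^{-1}\,.
\end{equation}

\begin{Definition}
$\Psi$ is a \emph{normalized solution of slope $s$} if the following hold
for every splitting.
\begin{itemize}
\item[(Q)] $\Psi^+(qu)=z^{\bv_1}\,\Psi^-(u)\,z^{-\bv_1}$.
\item[(N)] As $u\to0$, the diagonal blocks of $\Phi$ at $\bv_1=\bv$ and at
$\bv_1=0$ tend to scalar multiples of $\Psi_{W_1}(z\hbar^{-\bw_2/2})$ and
$\Psi_{W_2}(z\hbar^{\bw_1/2})$ respectively.
\end{itemize}
It is \emph{strict} if all these scalars are $1$.
\end{Definition}

\subsubsection{}

\begin{Proposition}\label{cap}
$\bJ$ is a strict normalized solution of slope $s\in\nabla$.
\end{Proposition}

\begin{proof}
Equation \eqref{shift} reads $\bJ^+(qu)\,\mathsf{E}'=z^{\bv_1}\bJ^-(u)$,
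with $\mathsf{E}'=\sD_+(qu)^{-1}\mathsf{E}\,\sD_-(u)$. The diagonal blocks
of $\bJ^\pm$ are $1+O(z)$, and those of $\mathsf{E}'$ are monomial in $z$.
Hence $\mathsf{E}'=z^{\bv_1}$, which is (Q).

Let $F\subset X^\bA$ be one of the two components in (N). We compute its
block of $\Phi$ by localization with respect to $\C^\times_q\times\bA$,
passing to a finite cover of $\bA$ where needed. The fixed quasimaps that
contribute send both $p_1$ and $p_2$ to $F$. For such a quasimap, let
$\omega_j\in\mathbb{Q}$ be the $\bA$-weight of the tangent line to
$\Sigma_j$ at the end nearer to $p_2$. Then $\omega_0=0$, and the line
$\psi_j$ that smooths the node $\Sigma_{j-1}\cap\Sigma_j$ has weight
$\omega_j-\omega_{j-1}$.

Restricting the push-forward to $F$ produces the factor
$\Lh(N_++N_-)|_{p_1}$. Conjugation by $\sD_+$ cancels the $\bA$-moving
part of the polarization term in $\widehat\cO_{\rm vir}$, and it moves
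$\Lh(N_-)$ from $p_1$ to $p_2$. So the part of the integrand that depends
on $u$ is
\begin{equation}\label{integrand}
\frac{\Lh(N_+)|_{p_1}\,\Lh(N_-)|_{p_2}}
{\Lh\big(H^\bullet(\cT)_{\ne0}\big)}\;
\prod_{\omega_j\ne\omega_{j-1}}\frac1{1-\psi_j^{-1}}\,.
\end{equation}
We may let $u\to0$ before pushing forward from the fixed locus.

The dualizing sheaf of $\Sigma$ is $\cO(-p_1-p_2)$. For any class $\cE$,
Serre duality gives
\begin{equation}\label{serre}
H^\bullet(\cE+\hbar^{-1}\cE^\vee)
=\cE|_{p_1}+\hbar^{-1}\cE^\vee|_{p_2}+H-\hbar^{-1}H^\vee\,,
\end{equation}
where $H=H^\bullet(\cE(-p_1))$ has rank $\deg\cE$. Take $\cE=\cT^{1/2}$.
The class $N_+-T^{1/2}_{\neq0}$ has the form $\hbar^{-1}G^\vee-G$, and so
does $N_--\hbar^{-1}(T^{1/2}_{\neq0})^\vee$. Hence the first fraction in
\eqref{integrand} is a product of factors
\begin{equation}\label{factor}
\frac{(\hbar x)^{-1/2}-(\hbar x)^{1/2}}{x^{1/2}-x^{-1/2}}
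\end{equation}
and their inverses, where each $x$ has nonzero $\bA$-weight. It is
therefore bounded.

The $j$-th node factor tends to $0$ if $\omega_j>\omega_{j-1}$, and to $1$
otherwise. So only chains with $0\ge\omega_1\ge\dots\ge\omega_n$ survive.
The difference of the $\bA$-weights of $\theta$ at $p_2$ and $p_1$ is
$\sum_j\omega_j\,(\theta,d_j)$. It vanishes, since both points map to $F$.
As $(\theta,d_j)>0$ for $j\ge1$, all $\omega_j$ are zero.

Now $\bA$ acts fiberwise on the bundles $\cV_i$, with the same weights as
at $p_2$. So the surviving quasimaps are exactly those to $F$, and the
rest of the integrand is the one that defines the capping operator of $F$.
The moving part of $\cT$ is $\cN_++\hbar^{-1}\cN_+^\vee$, where $\cN_+$
has weight $u$. By \eqref{serre} with $\cE=\cN_+$, the expression
\eqref{integrand} is the product of \eqref{factor} over the Chern roots of
$H$. It tends to $(-\hbar^{-1/2})^{\deg\cN_+}$.

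For $\bv_1=\bv$ we have $\cN_+=\Hom(W_2,\cV)$, of degree $(\bw_2,d)$. For
$\bv_1=0$ we have $\cN_+=\hbar^{-1}\Hom(\cV,W_1)$, of degree $-(\bw_1,d)$.
In both cases the sign converts $(-1)^{(2\kappa,d)}$ for $X$ into the same
sign for $F$, and the power of $\hbar$ is the shift in (N).
\end{proof}

\section{Identification of the difference operators}

\subsection{Uniqueness}

\subsubsection{}

\begin{Lemma}\label{bounded}
If $\Psi$ satisfies {\rm(Q)} for the slope $s$, then $[\Phi]_s$ and
$[\Psi^+]_s$ are bounded as $u\to0$. They have the same block diagonal
limit $\Phi^0$.
\end{Lemma}

\begin{proof}
Suppose that $[\Phi]_s$ is unbounded, and let $z^d$ be the lowest monomial
with an unbounded coefficient. Write $[\Phi_d]_s=u^{-r}(a+o(1))$ with
$r>0$ and $a\ne0$. By \eqref{basic} and \eqref{PsiPhi}, the lower
coefficients of $[\Psi^\pm]_s$ are bounded, and
$$
[\Psi^+_d]_s=u^{-r}(a+o(1))\,,\qquad
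[\Psi^-_d]_s=u^{-r}(\hbar^{-\Omega}a\,\hbar^{\Omega}+o(1))\,.
$$
On blocks of shift $\beta$, condition (Q) says
$\Psi^+_e(qu)=\Psi^-_{e-\beta}(u)$ for all $e$. If $\beta>0$, take $e=d$.
If $\beta<0$, take $e=d+\beta$. In either case one side is a lower
coefficient, so these blocks of $a$ vanish. On a diagonal block we get
$q^{-r}a=a$. Thus $a=0$, a contradiction.

This applies to every $s$ in the alcove, so Lemma~\ref{limits} and
\eqref{basic} give the rest.
\end{proof}

\subsubsection{}

\begin{Proposition}\label{unique}
Let $\Psi,\Psi'$ be normalized solutions of the same slope. Then each
$\Gamma_W=\Psi_W^{-1}\Psi'_W$ is a scalar, independent of $u$ for every
splitting. If both solutions are strict, then $\Gamma_W=1$.
\end{Proposition}

\begin{proof}
Fix a splitting and put
$\Gamma^\pm=\sD_\pm^{-1}\Gamma_W\sD_\pm=(\Psi^\pm)^{-1}\Psi'^{\pm}$. Let
$f(u)$ be the diagonal block of $\Gamma^+$ at $\bv_1=\bv$. By (Q), the
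same block of $\Gamma^-$ is $f(qu)$. That is,
\begin{equation}\label{feq}
f(qu)=R_\infty(u)\,f(u)\,R_\infty(u)^{-1}\,.
\end{equation}
Lemma~\ref{bounded} and (N) give the limit at $u=0$ of this block of
$\Gamma^+=\Phi^{-1}\Phi'$. After the flip, they give the limit at
$u=\infty$ of this block of $\Gamma^-$. So there are scalars $c_0$ and
$c_\infty$, equal to $1$ in the strict case, with
\begin{equation}\label{ends}
f(0)=c_0\,\Gamma_{W_1}(z\hbar^{-\bw_2/2})\,,\qquad
f(\infty)=c_\infty\,\Gamma_{W_1}(z\hbar^{\bw_2/2})\,.
\end{equation}

Each coefficient of $f$ in $z$ is rational in $u$ and satisfies
\eqref{feq}. Suppose that one has a pole at $u_0\neq0,\infty$. Let
$q^iu_0$ and $q^ju_0$, with $i\le j$, be its first and last poles in
$q^\Z u_0$. By \eqref{feq}, both $q^{i-1}u_0$ and $q^ju_0$ are poles of
$R_\infty^{\pm1}$. These poles are algebraic over $\F$, whereas
$q^{j-i+1}$ is not. Hence $f$ has no poles and is constant in $u$.

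Now \eqref{ends} gives
$\Gamma_{W_1}(z\hbar^{\bw_2})=c\,\Gamma_{W_1}(z)$ for a scalar $c$, and
$W_2$ is arbitrary. Suppose that $\Gamma_{W_1}$ is not a scalar, and let
$z^d\,\Gamma_d$ be its lowest term that is not a multiple of the identity.
Then $(\hbar^{(\bw_2,d)}-1)\Gamma_d$ is a multiple of the identity.
Choosing $\bw_2$ with $(\bw_2,d)\neq0$ gives a contradiction. In the
strict case $c=1$, and the same choice shows that $\Gamma_d=0$ for all
$d\ne0$. Finally, for a scalar $\Gamma_W$ condition (Q) gives
$\Gamma_W(qu)=\Gamma_W(u)$, so it does not depend on $u$.
\end{proof}

\subsection{Crossing a wall}

\begin{Proposition}\label{cross}
Let $m$ be simple. Then $\Psi$ is a normalized solution of slope $m^+$ if
and only if $\Psi'=\bB_m\Psi$ is a normalized solution of slope $m^-$. For
standard $\theta$, one is strict if and only if the other is.
\end{Proposition}

\begin{proof}
Fix a splitting and put $y=zq^{-m}$. The operator $B$ on $V$ depends only
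on $\sR_{V,V}$ and the weights. So Lemma~\ref{wallR}(c) and its flip give
$$
\Stab_{+,m^-}^{-1}\,\bB_m\Stab_{+,m^-}=B_{12}(y)\,,\qquad
\Stab_{-,m^-}^{-1}\,\bB_m\Stab_{-,m^-}=B_{21}(y)\,,
$$
where $B_{21}$ is the operator $B$ for $V_2\otimes V_1$. Thus
$B_{21}=\cR^{m^-}B_{12}\,(\cR^{m^-})^{-1}$.

By Lemma~\ref{wallR}(a), $[Y]_m$ and $[\tY]_m$ do not depend on $u$. Nor
does the middle factor in \eqref{gauss}, because an overall scaling of a
framing acts trivially on a quiver variety. Hence $[B_{12}]_m$, and
likewise $[B_{21}]_m$, is independent of $u$. Letting $u\to0$ and using
Lemma~\ref{wallR}(b), we find $B_{21}=\sR_{12}^{-1}B_{12}\sR_{12}$.

We have $\Psi'^\pm=\bB^\pm\Psi^\pm$ with
$\bB^\pm=\Stab_{\pm,m^-}^{-1}\,\bB_m\Stab_{\pm,m^+}$. By the above,
\begin{align*}
\bB^+&=B_{12}(y)(R^+)^{-1}=B_{12}(y)\,\sR_{21}^{-1}\,\hbar^\Omega\,,\\
\bB^-&=B_{21}(y)(R^-)^{-1}=\sR_{12}^{-1}\,B_{12}(y)\,\hbar^\Omega\,.
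\end{align*}
So \eqref{inter} says that $\bB^+=y^{\bv_1}\bB^-y^{-\bv_1}$. Since
$[\bB^+]_m$ does not depend on $u$,
$$
\bB^+(qu)=q^{(m,\bv_1)}\,\bB^+(u)\,q^{-(m,\bv_1)}
=z^{\bv_1}\,\bB^-(u)\,z^{-\bv_1}\,.
$$
Therefore (Q) holds for $\Psi$ if and only if it holds for $\Psi'$.

Assume that it does. By Lemmas~\ref{bounded} and~\ref{limits}, as $u\to0$
the matrix $[\Psi^+]_m$ tends to a lowering operator $P$ with diagonal
part $\Phi^0$. Similarly, $[\Psi'^+]_m$ tends to a raising operator $P'$
with diagonal part $\Phi'^0$. We have $P'=[\bB^+]_mP$, and by
\eqref{gauss} this means
$$
[Y(y)]_m\,P'=
\big(\bB_m(z\hbar^{\kappa_2})\otimes\bB_m(z\hbar^{-\kappa_1})\big)\,
[R^+\tY(y)]_m^{-1}\,P\,.
$$
All factors on the left are raising, and all factors on the right are
lowering. Taking diagonal parts gives
$$
\Phi'^0=\big(\bB_m(z\hbar^{\kappa_2})\otimes
\bB_m(z\hbar^{-\kappa_1})\big)\,\Phi^0\,.
$$
On the block $\bv_1=\bv$ we have $\kappa_2=-\bw_2/2$, and the second
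tensor factor is a scalar. On the block $\bv_1=0$ we have
$-\kappa_1=\bw_1/2$, and the first tensor factor is a scalar. By
Section~\ref{s_B}, these scalars are $1$ for standard $\theta$. This
proves the claims about (N).
\end{proof}

\subsection{The main theorem}

\subsubsection{}
Let $s\in\nabla$. Choose a path from $s$ to $s-\cL$ that meets the walls
transversally, at simple points $m_1,\dots,m_n$. Put $\epsilon_i=1$ if it
passes from $m_i^+$ to $m_i^-$, and $\epsilon_i=-1$ otherwise.

\begin{Theorem}\label{main}
For every Nakajima variety, every $\cL$ and every such path,
$$
\bM_\cL(z)=c\;\cL\;\bB_{m_n}(z)^{\epsilon_n}\cdots
\bB_{m_1}(z)^{\epsilon_1}\,,
$$
where $c$ is a scalar that is independent of $u$ for every splitting. If
$\theta$ is standard, then $c=1$.
\end{Theorem}

\begin{proof}
By Propositions~\ref{cap} and~\ref{cross},
$\bB_{m_n}^{\epsilon_n}\cdots\bB_{m_1}^{\epsilon_1}\bJ$ is a normalized
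solution of slope $s-\cL$. It is strict if $\theta$ is standard.

Now consider $\Psi=\cL^{-1}\bJ(zq^\cL)\,\cL=\cL^{-1}\bM_\cL\bJ$ at the
same slope. By \eqref{Ltwist}, $\Psi^\pm=\cL^{-1}\bJ^\pm(zq^\cL)\,\cL$.
The substitution $u\mapsto qu$ multiplies $\cL$ by $q^{(\cL,\bv_1)}$. The
substitution $z\mapsto zq^\cL$ multiplies $z^{\bv_1}$ by the same factor.
These factors cancel, so $\Psi$ satisfies (Q). It inherits the strict form
of (N) from $\bJ$. Proposition~\ref{unique} completes the proof.
\end{proof}

Conjugation by $\Stab_{+,s}$, which does not involve $z$, puts this
formula in the form displayed in \cite[Theorem 9]{OS}. The other identity
in that theorem is the formula for $\mathsf{S}$ in \eqref{shift}, which is
quoted there from \cite{Ok}.

\subsubsection{}

\begin{Corollary}\label{cor}
The following operators on $V_W[\bv]$ are scalars, and they equal $1$ for
standard $\theta$:
\begin{enumerate}
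\item[\rm(a)] the product of the $\bB_{m_i}^{\epsilon_i}$ along a closed
path;
\item[\rm(b)] $\bB_m$, for any simple $m$ such that the stable envelopes
of slopes $m^+$ and $m^-$ agree in dimension $\bv$ for all splittings.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Propositions~\ref{cap} and~\ref{cross}, every alcove has a normalized
solution, which is strict for standard $\theta$. Each of these operators
takes it to another such solution of the same slope. Apply
Proposition~\ref{unique}.
\end{proof}

Part (a) gives the braid relations among the wall operators. By (b), the
product in Theorem~\ref{main} may be taken over just those walls on which
stable envelopes jump, as it is in \cite{OS}.

\section{An example}\label{example}

Take the quiver with one vertex and no arrows, with $\theta>0$ and
$\bw=1$. Then $V$ has a basis $e_0,e_1$ indexed by $\bv$. For $m\in\Z$,
the only off-diagonal entry of $R^-$ on $V\otimes V$ sends
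$e_0\otimes e_1$ to $(\hbar^{-1/2}-\hbar^{1/2})\,e_1\otimes e_0$, see
\cite[Section 6.1]{OS}. Let $\pi_0,\pi_1\in V\otimes V^*$ be the
projectors onto $e_0,e_1$. By \eqref{duals},
$$
K\pi_0=\pi_0+(1-\hbar^{-1})\,\pi_1\,,\qquad K\pi_1=z^{-1}\pi_1\,,
$$
and \eqref{abrr} gives $Q(z)e_1=\frac{1-z\hbar^{-1}}{1-z}\,e_1$. For
$X=T^*Gr(1,1)$ we have $\kappa=\frac12$, and the only wall between
$\nabla$ and $\nabla-1$ is $m=-1$. Theorem~\ref{main} becomes
$$
\frac{\bJ(qz)}{\bJ(z)}=\frac{1-qz\hbar^{-1/2}}{1-qz\hbar^{1/2}}
=1+qz\,(\hbar^{1/2}-\hbar^{-1/2})+\cdots\,.
$$

On the geometric side there is a single fixed quasimap of degree $1$. Its
domain has one bubble, the node is smoothed with weight $q$, and the
obstruction has weight $\hbar^{-1}$. Hence
$$
\bJ(z)=1-z\,\frac{\hbar^{-1/2}-\hbar^{1/2}}{1-q^{-1}}+\cdots\,,
$$
which gives the same first-order term, in agreement with $c=1$.

\end{document}
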